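\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}

\title{A short proof of the $p$-adic convergence\\ of the Ohtsuki series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rozansky's theorem that the perturbative invariant
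of an odd-colored link in a rational homology sphere converges $p$-adically
to its $SO(3)$ Witten--Reshetikhin--Turaev invariant. The proof is an
induction on the number of surgery components. Up to an arbitrarily small
$p$-adic error, one component can be replaced by an unknot with framing $1$,
which is then blown down.
\end{abstract}

\section{Introduction}

The construction of Witten \cite{Wi} and of Reshetikhin and Turaev \cite{RT},
in the $SO(3)$ version of Kirby and Melvin \cite{KM}, assigns a complex number
$Z'(M)$ to a closed oriented 3-manifold $M$ and an odd prime $p$. Suppose that
$M$ is a rational homology sphere and that $p$ does not divide
$h_1(M)=|H_1(M,\Z)|$. H.~Murakami \cite{Mu} showed that $Z'(M)$ then lies in
$\Z[\zeta]$, where $\zeta=e^{2\pi\ii/p}$; Masbaum and Roberts \cite{MR} found a
short proof of this. By reducing $Z'(M)$ modulo $p$, Ohtsuki \cite{Oh1}
extracted a power series which is independent of $p$. Lawrence \cite{La}
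conjectured that no information is lost in this reduction: evaluated at
$\zeta-1$, the series should converge $p$-adically to $Z'(M)$, up to a Legendre
symbol.

Rozansky \cite{Ro} proved the conjecture, and extended it to links with odd
colors in $M$. His proof rests on a structure theorem for a knot in an
arbitrary rational homology sphere \cite[Theorem 3.1]{Ro}, imported from a
separate paper. That theorem expands the perturbative invariant in rational
functions with controlled coefficients, whose denominators are powers of the
Alexander polynomial.

A second proof comes from the unified invariants of Habiro \cite{Ha}, of
L\^e \cite{Le}, and of Beliakova, B\"uhler and L\^e \cite{BBL}. These give much
more, since they also treat roots of unity of composite order. They depend on
Habiro's divisibility theorem for algebraically split links
\cite[Theorem 8.2]{Ha}, on its extension to additional odd-colored components
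\cite[Appendix]{BBL}, and on an identity of Andrews. Both proofs also
diagonalize the linking matrix by taking connected sums with lens spaces.

The purpose of this paper is to prove Rozansky's theorem without any of these
tools. Beyond the definitions of the two invariants, we use only standard
properties of the colored Jones polynomial in $S^3$, Kirby moves and the
quadratic Gauss sum. The point is that the theorem survives linear combinations
and $p$-adic limits, and that these operations suffice to remove a component
from a surgery link.

Several ingredients are borrowed. The base of our induction, surgery on a knot,
follows Rozansky's argument in \cite{Ro2}. Lemma \ref{knot} is an easy form of
his integrality result for the Melvin--Morton expansion \cite{Ro3}, and it too
is proved with the $R$-matrix. The finiteness behind Lemma \ref{limit} was
observed in \cite{Ro1}. Switching several disjoint sets of crossings is the
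device of Ohyama \cite{Oy} and Gusarov \cite{Gu}, and crossing changes which
preserve the linking matrix were studied by Appleboim \cite{Ap}. What appears
to be new is the unknotting of a surgery component (Lemma \ref{local} and
Corollary \ref{unknot}) and the induction built on it.

\section{Notation, background and statement of the result}

We begin with the arithmetic notation. Fix an odd prime $p$ (it is called
$\check K$ in \cite{Ro}), and let $\zeta=e^{2\pi\ii/p}$. Write $\leg{\cdot}$
for the Legendre symbol, and put
\[
\kappa=\leg{-1},\qquad
g=\sum_{x\bmod p}\zeta^{x^2}=e^{\pi\ii(1-\kappa)/4}\sqrt p .
\]
Let $h$ be a formal variable, and set
\[
q=1+h,\qquad q^a=\sum_{k\ge0}\binom ak h^k,\qquad
\{a\}=q^{a/2}-q^{-a/2},\qquad [a]=\frac{\{a\}}{\{1\}} .
\]
Convergence of power series always means $p$-adic convergence of each
coefficient. The ring $\Lambda=\Z_p[[h]]$ is closed in $\Q_p[[h]]$. Since $p$
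divides $(\zeta-1)^{p-1}$, the substitution $h=\zeta-1$ is a continuous ring
homomorphism
\[
\Lambda\to\Z_p[\zeta],\qquad f\mapsto f^\vee .
\]
The series $q^a$ depends continuously on $a\in\Z_p$. Approximating $a$ by
positive integers, we see that $q^a\in\Lambda$ and
$(q^a)^\vee=\zeta^{a\bmod p}$.

Next we recall the colored Jones polynomial $J\in\Z[q^{\pm1/4}]\subset\Lambda$
of a framed oriented link in $S^3$ (see \cite{KM} and \cite[Chapter 4]{Oh2}).
A color $\gamma\ge1$ stands for the module with basis $v_0,\dots,v_{\gamma-1}$
on which
\[
Hv_a=(\gamma-1-2a)v_a,\qquad Ev_a=[a]v_{a-1},\qquad
Fv_a=[\gamma-1-a]v_{a+1}.
\]
Take a diagram with blackboard framing in which both strands point down at
each crossing. Then $J$ is the contraction of the operators $1$ or
$q^{\pm H/2}$ at the extrema and of the operators
\begin{equation}\label{R}
\begin{aligned}
R&=q^{H\otimes H/4}\sum_{k\ge0}q^{k(k-1)/4}\,
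\frac{E^k}{[k]!}\otimes(\{1\}F)^k,\\
R^{-1}&=\sum_{k\ge0}(-1)^kq^{-k(k-1)/4}
\Bigl(\frac{E^k}{[k]!}\otimes(\{1\}F)^k\Bigr)\,q^{-H\otimes H/4}
\end{aligned}
\end{equation}
at the crossings. All these matrices have entries in $\Lambda$ and are
congruent to the identity modulo $h$. Cutting open a component of color
$\beta$ yields the scalar operator $J/[\beta]$. Raising the framing of such a
component by $1$, adding to it a $0$-framed meridian of color $j$, and tying in
it a local $0$-framed knot $\cK$ multiply $J$ respectively by
\begin{equation}\label{factors}
q^{(\beta^2-1)/4},\qquad \frac{[j\beta]}{[\beta]},\qquad
\frac{J_\beta(\cK)}{[\beta]} .
\end{equation}

A \emph{presentation of length} $m\ge1$ is a framed oriented link
$X=\cL\cup\cK_1\cup\dots\cup\cK_m$ in $S^3$ such that $\cL$, which may be
empty, carries fixed odd colors, and the linking matrix $B$ of the $\cK_i$ has
determinant prime to $p$. Surgery on the $\cK_i$ gives a pair $(M,\cL)$ with
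$h_1(M)=|\det B|$. By the Lickorish--Wallace theorem, every odd-colored framed
link in a rational homology sphere with $p\nmid h_1(M)$ arises in this way. We
write $J_{\ub}(X)$ for the Jones polynomial of $X$ with the colors
$\ub=(\beta_1,\dots,\beta_m)$ on the $\cK_i$.

The $SO(3)$ invariant of the pair $(M,\cL)$ is
\begin{equation}\label{Z}
Z'(M,\cL)=\frac{e^{\pi\ii(\kappa+1)\sigma/4}}{(\ii\sqrt p)^m}\,
(q^{3\sigma/4})^\vee
\sum_{\substack{0<\beta_i<p\\ \beta_i\ \mathrm{odd}}}J_{\ub}(X)^\vee
\prod_{i=1}^m\bigl(e^{\pi\ii\beta_i/p}-e^{-\pi\ii\beta_i/p}\bigr),
\end{equation}
where $\sigma$ is the signature of $B$. It is independent of the presentation
(\cite{KM}; the normalization is that of \cite[Theorem 2.8]{Ro}).

The perturbative invariant is Rozansky's trivial connection contribution
$Z^{(\mathrm{tr})}$. We use the normalization
$W=h_1(M)^{1/2}Z^{(\mathrm{tr})}$. For rational $b\ne0$, define the formal
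Gaussian average in a variable $\beta$ term by term:
\[
\langle\beta^{2l+1}\rangle_b=0,\qquad
\langle\beta^{2l}\rangle_b=(2l-1)!!\Bigl(\frac{-2}{b\log q}\Bigr)^l,
\qquad\text{so that}\qquad \langle q^{l\beta}\rangle_b=q^{-l^2/b}.
\]
Put $G_bf=\langle q^{-b\beta^2/4}\{\beta\}f\rangle_b$. The following statement
is the definition of $W$. It involves no prime and no integrality.

\begin{theorem}[\cite{Ro1}; see {\cite[Theorem 2.4]{Ro}}]\label{def}
There is a unique invariant $W$ of framed links in rational homology spheres
which is a power series in $h$, with coefficients polynomial in the colors, and
has the following properties.
\begin{itemize}
\item[\rm(W1)] The coefficient of $h^k$ is odd and of degree at most $2k+1$ in
each color. For links in $S^3$, $W$ is the Melvin--Morton expansion \cite{MM}
of $J$.
\item[\rm(W2)] If a component $\cK$ has color $\beta$ and self-linking number
$b\in\Q$, then the coefficient of $h^k$ in $q^{-b\beta^2/4}\,W(M,\cL\cup\cK)$
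has degree at most $k+1$ in $\beta$.
\item[\rm(W3)] If moreover $b\neq0$, $s=\sign b$, and surgery on $\cK$ gives
$M'$, then
\[
W(M',\cL)=-\tfrac12\,s\,q^{3s/4}\,G_b\,W(M,\cL\cup\cK).
\]
\end{itemize}
\end{theorem}

In \cite{Ro}, (W3) is written as an integral, with $q=e^{2\pi\ii/K}$. It takes
the form above after the substitutions
$\int q^{b\beta^2/4}d\beta=(2K/|b|)^{1/2}e^{\pi\ii s/4}$ and
$h_1(M')=|b|\,h_1(M)$.

We can now state the Main Theorem of \cite{Ro}.

\begin{mt}
Let $\cL$ be a framed link with odd colors in a rational homology sphere $M$,
and write $W(M,\cL)=\sum_{n\ge0}P_nh^n$. Let $p$ be an odd prime not dividing
$h_1(M)$. Then the $P_n$ are rational numbers with denominators prime to $p$,
the invariant $Z'(M,\cL)$ lies in $\Z[\zeta]$, and
\begin{equation}\label{main}
Z'(M,\cL)=\leg{h_1(M)}\sum_{n\ge0}P_n\,(\zeta-1)^n
\qquad\text{in }\Z_p[\zeta].
\end{equation}
\end{mt}

\begin{remark}
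The assertion about denominators is needed for \eqref{main} to make sense. It
is an input in \cite{Ro}, whereas here it is proved along with the rest.
Letting $p$ vary gives $P_n\in\Z[1/2,1/h_1(M)]$.
\end{remark}

\noindent\emph{Outline of the proof.}
Both sides of \eqref{main} are linear and continuous in the function
$J_{\ub}(X)$, and continuous in $B$ (Lemma \ref{limit}). Modulo $h^n$, a knot
is a linear combination of Hopf links (Lemma \ref{knot}); this reduces length
$1$ to a Gauss sum. If $m\ge2$, a $p$-adically small change of framings
followed by handle slides gives $\cK_1$ the framing $1$
(Lemma \ref{one}). Modulo $h^n$, the knotting of $\cK_1$ can be confined to a
ball (Lemma \ref{local}) and then traded for a colored meridian. Blowing down
$\cK_1$ now lowers the length.

\section{Preliminary results}

Call a presentation \emph{good} if the pair which it presents satisfies
\[
W(M,\cL)\in\Lambda\qquad\text{and}\qquad
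W(M,\cL)^\vee=\leg{h_1(M)}Z'(M,\cL).
\]
This property depends only on $(M,\cL)$, so Kirby moves preserve it.

Call a presentation \emph{regular} if the leading principal minors
$\Delta_1,\dots,\Delta_m$ of $B$ are nonzero. In that case surgery on
$\cK_1,\dots,\cK_{i-1}$ gives a rational homology sphere $M_{i-1}$, in which
$\cK_i$ has self-linking number $b_i=\Delta_i/\Delta_{i-1}$ (here
$\Delta_0=1$).

Handle slides make any presentation regular, and they need not alter $\cK_1$
if its framing is nonzero. Indeed, let $\Delta_i$ be the first vanishing minor.
The linking matrix $B'$ of $\cK_i,\dots,\cK_m$ in $M_{i-1}$ is nondegenerate
and has $B'_{ii}=0$, so $B'_{ij}\ne0$ for some $j>i$. Sliding $\cK_i$ over
$\cK_j$ replaces $B'_{ii}$ by $B'_{jj}\pm2B'_{ij}$, which is nonzero for at
least one sign.

For a regular presentation, put
\begin{equation}\label{TS}
\begin{aligned}
T(X)&=G_{b_m}\cdots G_{b_1}J_{\ub}(X)\in\Q[[h]],\\
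S(X)&=\leg{\det B}\Bigl(\frac2g\Bigr)^m
\sum_{\substack{0<\beta_i<p\\ \beta_i\ \mathrm{odd}}}
\Bigl(J_{\ub}(X)\prod_{i=1}^m\{\beta_i\}\Bigr)^{\!\vee},
\end{aligned}
\end{equation}
where $G_{b_i}$ acts on $\beta_i$.

\begin{lemma}\label{norm}
A regular presentation $X$ is good if and only if $T(X)\in\Lambda$ and
$T(X)^\vee=S(X)$.
\end{lemma}

\begin{proof}
Let $s_i=\sign b_i$. Then $\sum s_i=\sigma$ and $\prod s_i=\sign\det B$. By
(W3), $W=\nu\,T(X)$, where $\nu=(-\frac12)^m\sign(\det B)\,q^{3\sigma/4}$ is a
unit of $\Lambda$. For $s=\pm1$ and odd $\beta$ we have
\[
\frac{e^{\pi\ii(\kappa+1)s/4}}{\ii\sqrt p}=\frac sg\leg s,\qquad
e^{\pi\ii\beta/p}=-(q^{\beta/2})^\vee .
\]
Substituting these into \eqref{Z} gives
\begin{equation}\label{ZS}
\leg{h_1(M)}Z'(M,\cL)=\nu^\vee S(X),
\end{equation}
and the lemma follows.
\end{proof}

\begin{lemma}\label{limit}
Let $X$ be a regular presentation of length $m$ with linking matrix $B$. For
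each $n$, let $X_{n,r}$ be finitely many good regular presentations of length
$m$ with a common linking matrix $B_n$, and let $c_{n,r}\in\Lambda$. Suppose
that, as $n\to\infty$, $B_n\to B$ $p$-adically and
\begin{equation}\label{conv}
\sum_rc_{n,r}\,J_{\ub}(X_{n,r})\longrightarrow J_{\ub}(X)
\qquad\text{for each }\ub\in\Z_{>0}^m .
\end{equation}
Then $X$ is good.
\end{lemma}

\begin{proof}
By (W1), the coefficients of $h^k$ in \eqref{conv} are polynomials in $\ub$ of
degree bounded independently of $n$. By interpolation, the coefficient of each
monomial in $h,\beta_1,\dots,\beta_m$ converges.

This convergence persists through each of the $m$ steps which define $T$. At a
given step, $G_b$ is applied to a linear combination $f$ of invariants $W$, in
all of which the relevant component has self-linking number $b$. By (W2), a
monomial $h^k\beta^{2l}$ can occur in $q^{-b\beta^2/4}\{\beta\}f$ only if
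$2l\le k+1$. Its average has order $k-l\ge(k-1)/2$ in $h$. Hence each
coefficient of $G_bf$ is a fixed finite linear combination of coefficients of
$f$, with weights in $\Q[b,b^{-1}]$. Since $b_i(B_n)\to b_i(B)\ne0$, we obtain
\[
\sum_rc_{n,r}\,T(X_{n,r})\longrightarrow T(X).
\]
Also $\sum_rc_{n,r}^\vee S(X_{n,r})\to S(X)$, because the sum in \eqref{TS} is
finite and $\det B_n\equiv\det B$ modulo $p$ for large $n$. As $\Lambda$ is
closed and $\vee$ is continuous, Lemma \ref{norm} shows that $X$ is good.
\end{proof}

The next lemma is the only place where we need the entries of the $R$-matrix.

\begin{lemma}\label{knot}
Let $\cK\subset S^3$ be a $0$-framed knot, and let $\cL$ be a possibly empty
framed link with fixed colors in its complement. For every $n$ there are
$c_j\in\Lambda$, indexed by finitely many odd $j>0$, such that for all colors
$\beta$ of $\cK$
\[
\frac{J_\beta(\cL\cup\cK)}{[\beta]}\equiv\sum_jc_j\,\frac{[j\beta]}{[\beta]}
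\pmod{h^n\Lambda}.
\]
\end{lemma}

\begin{proof}
Cut $\cK$ open and compute the matrix entry from $v_0$ to $v_0$. It is a sum
over states, that is, over labelings of the edges of the diagram by indices of
basis vectors. At each crossing one label drops from $a$ to $a-k$, and the
other, on a strand of some color $\gamma$, rises from $a'$ to $a'+k$. By
\eqref{R} the crossing contributes
\begin{equation}\label{weight}
\pm\,q^{\pm(k(k-1)+\mu\mu')/4}\,\frac{[a]!}{[k]!\,[a-k]!}\,
\{\gamma-a'-1\}\cdots\{\gamma-a'-k\}.
\end{equation}
Here $\mu$ and $\mu'$ are eigenvalues of $H$ on the two strands, and the
fraction is a quantum binomial coefficient, so it lies in $\Lambda$. We may
allow all nonnegative labels on $\cK$: at the first crossing where the label
rises above $\beta-1$, the product \eqref{weight} contains $\{0\}=0$. The set
of states is then independent of $\beta$.

The factors $q^{\pm\beta^2/4}$ come from the self-crossings of $\cK$, and they
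cancel because $\cK$ has writhe $0$. The contribution of a state is therefore a
Laurent polynomial over $\Lambda$ in $t^{1/4}$, where $t=q^\beta$. We regard it
as an element of $\Lambda[[t-1]]$. Each factor in braces lies in the ideal
$(h,t-1)$, and only finitely many states have a given number of such factors.
So the state sum converges to some $\Phi\in\Lambda[[t-1]]$, and
\[
J_\beta(\cL\cup\cK)=[\beta]\,\Phi(q^\beta).
\]
The coefficients of both sides are polynomials in $\beta$, and the left side
is odd by (W1). Hence $\Phi(q^\beta)=\Phi(q^{-\beta})$.

Let $\Phi_n\in\Lambda[t]$ be the truncation of $\Phi$ modulo $(t-1)^n$. Since
$q^{\pm\beta}-1\in h\Lambda$,
\[
\Phi(q^\beta)\equiv\tfrac12\bigl(\Phi_n(q^\beta)+\Phi_n(q^{-\beta})\bigr)
\pmod{h^n\Lambda}.
\]
The right side is a symmetric Laurent polynomial in $q^\beta$. It is therefore
a $\Lambda$-linear combination of the sums
$\sum_{|r|\le l}q^{r\beta}=[(2l+1)\beta]/[\beta]$.
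\end{proof}

We now come to the topological step. Say that the knotting of a component of a
link is \emph{local} if the link is obtained, by tying a local knot in that
component, from a link in which the component is an unknot. This unknot may be
linked with the other components in any way.

\begin{lemma}\label{local}
Let $\cK\cup\cN\subset S^3$ be an oriented link, where $\cK$ is a knot. For
every $n\ge0$ it has a diagram with disjoint sets $C_1,\dots,C_n$ of crossings
between $\cK$ and $\cN$ such that
\begin{itemize}
\item[\rm(a)] switching all the crossings of any one $C_i$ preserves the
linking numbers;
\item[\rm(b)] for every nonempty $I\subset\{1,\dots,n\}$, switching
$\bigcup_{i\in I}C_i$ makes the knotting of $\cK$ local.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=0$ there is nothing to prove. Suppose that $C_1,\dots,C_n$ have been
found. Choose a small disc $D$ in the plane which meets the projection of $\cK$
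in a single embedded arc $A$.

We first move the marked crossings into $D$. Collapse them to double points,
remembering their signs. An ambient isotopy of the resulting singular link does
not change the type of any of its resolutions. The double points lie on a
proper subarc of $\cK$. Slide $\cK$ along itself, dragging $\cN$ with it, until
this subarc lies over $A$. Putting $\cN$ in general position and resolving the
double points again, we get a diagram which satisfies (a) and (b) and has
$C_1,\dots,C_n$ inside $D$.

Put into $C_{n+1}$ every crossing outside $D$ at which $\cK$ passes over $\cN$.
Switching these changes the linking number of $\cK$ with a given component of
$\cN$ by some integer $\ell$. Push $|\ell|$ fingers of that component over the
top of the diagram and across $A$. Each finger crosses $A$ twice, with opposite
signs; add to $C_{n+1}$ the crossing whose sign is that of $\ell$. When this
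has been done for every component of $\cN$, the set $C_{n+1}$ satisfies (a).

If $n+1\notin I$, then (b) holds by induction. If $n+1\in I$, then after the
switches $\cK$ passes under $\cN$ everywhere outside $D$. We can therefore
place the part of $\cK$ outside $D$ in the lower half-space, and the rest of
the link in the upper half-space. There $\cK$ is an unknotted arc, because its
projection $A$ is embedded. So the knotting of $\cK$ is local.
\end{proof}

\begin{corollary}\label{unknot}
For every presentation $X$ and every $n\ge1$ there are finitely many
presentations $X_r$ and elements $c_r\in\Lambda$ such that each $X_r$ has the
same linking matrix as $X$, the first surgery component of each $X_r$ is an
unknot, and for all colors $\ub$
\[
J_{\ub}(X)\equiv\sum_rc_r\,J_{\ub}(X_r)\pmod{h^n\Lambda}.
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{local} to $\cK=\cK_1$ and $\cN=X\setminus\cK_1$. Let $X_I$ be
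the result of switching $\bigcup_{i\in I}C_i$, with all framings kept. By (a)
it has the same linking matrix as $X=X_\emptyset$.

For each $i$, form the tensor product of the matrices at the crossings of
$C_i$. The Jones polynomial is $\Lambda$-multilinear in these $n$ tensors.
Since $R^{\pm1}\equiv1$ modulo $h$, switching $C_i$ changes the $i$-th tensor
by a multiple of $h$. Hence $\sum_I(-1)^{|I|}J_{\ub}(X_I)\in h^n\Lambda$, that
is,
\[
J_{\ub}(X)\equiv\sum_{I\ne\emptyset}(-1)^{|I|+1}J_{\ub}(X_I)
\pmod{h^n\Lambda}.
\]
By (b), each $X_I$ on the right is obtained by tying a local $0$-framed knot
$\cK'$ in the unknotted first surgery component of a presentation $Y_I$. By
\eqref{factors} and Lemma \ref{knot},
\[
J_{\ub}(X_I)=\frac{J_{\beta_1}(\cK')}{[\beta_1]}\,J_{\ub}(Y_I)
\equiv\sum_jc_j\,\frac{[j\beta_1]}{[\beta_1]}\,J_{\ub}(Y_I)
=\sum_jc_j\,J_{\ub}(Y_{I,j})\pmod{h^n\Lambda}.
\]
Here $Y_{I,j}$ is $Y_I$ with a meridian of the first surgery component, of odd
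color $j$, added to $\cL$. Take the $Y_{I,j}$ as the $X_r$.
\end{proof}

Finally, we need an elementary fact about quadratic forms.

\begin{lemma}\label{one}
Let $B$ be a symmetric integer $m\times m$ matrix with $m\ge2$ and
$p\nmid\det B$. For every $n\ge1$ one can add multiples of $p^n$ to the
diagonal entries of $B$ so that the new matrix $B_n$ satisfies
$u^{\mathsf T}B_nu=1$ for some $u\in\Z^m$.
\end{lemma}

\begin{proof}
The form $B$ represents $1$ modulo $p$. Indeed, it can be diagonalized over
$\Z/p$, and for nonzero $a,a'\in\Z/p$ the expressions $ax^2$ and $1-a'y^2$ take
$(p+1)/2$ values each, so they take a common value. An integer congruent to $1$
modulo $p$ is an invertible square modulo $p^n$. After rescaling we thus have
$u\in\Z^m$ such that $d=1-u^{\mathsf T}Bu$ is divisible by $p^n$.

Some coordinate of $u$, say $u_1$, is prime to $p$. Changing $u_2$ by a
multiple of $p^n$, we may assume that $u_2\equiv1$ modulo $u_1$. Choose
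integers with $y_1u_1^2+y_2u_2^2=1$, and add $dy_1$ to $B_{11}$ and $dy_2$ to
$B_{22}$.
\end{proof}

\section{Proof of Main Theorem}

We show that all presentations are good, by induction on the length.

\begin{proposition}\label{base}
Every presentation of length $1$ is good.
\end{proposition}

\begin{proof}
Let $b$ be the framing of $\cK_1$; it is prime to $p$. By \eqref{factors} and
Lemma \ref{knot}, $J_\beta(X)$ is a limit of $\Lambda$-linear combinations of
the functions $q^{b(\beta^2-1)/4}[j\beta]$ with $j$ odd. These are the Jones
polynomials of a $b$-framed unknot together with a meridian of color $j$. By
Lemma \ref{limit} we may assume that $X$ is such a Hopf link. With $j=2l-1$,
\begin{equation}\label{hopf}
\{\beta\}J_\beta(X)=\frac{q^{b(\beta^2-1)/4}}{\{1\}}
\bigl(q^{l\beta}+q^{-l\beta}-q^{(l-1)\beta}-q^{-(l-1)\beta}\bigr).
\end{equation}
Therefore
\[
T(X)=2q^{-b/4}\,\frac{q^{-l^2/b}-q^{-(l-1)^2/b}}{\{1\}} .
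\]
This lies in $\Lambda$, because the numerator lies in $h\Lambda$ and
$\{1\}=q^{-1/2}h$.

The image of \eqref{hopf} under $\vee$ is an even, $p$-periodic function of
$\beta\in\Z$ which vanishes at $0$. So twice its sum over odd $\beta$ between
$0$ and $p$ equals its sum over all residues. Completing the square gives
\[
\sum_{\beta\bmod p}\bigl(q^{b\beta^2/4+k\beta}\bigr)^\vee
=\leg b\,g\,\bigl(q^{-k^2/b}\bigr)^\vee\qquad(k\in\Z).
\]
Hence $S(X)=T(X)^\vee$, and $X$ is good by Lemma \ref{norm}.
\end{proof}

\begin{proposition}\label{step}
Let $m\ge2$. If every presentation of length $m-1$ is good, then so is every
presentation $X$ of length $m$.
\end{proposition}

\begin{proof}
Suppose first that $u^{\mathsf T}Bu=1$ for some $u\in\Z^m$. Then $u$ is
primitive, so it is the first vector of a basis of $\Z^m$. Every change of
basis is realized by handle slides and reversals of orientation. We may
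therefore assume that $\cK_1$ has framing $1$, and then also that $X$ is
regular. In each presentation $X_r$ of Corollary \ref{unknot}, the first
surgery component is now an unknot with framing $1$. Blowing it down gives a
presentation of length $m-1$ of the same pair, so $X_r$ is good. By
Lemma \ref{limit} with $B_n=B$, the presentation $X$ is good.

In the general case, assume that $X$ is regular. Let $X_n$ be the same link
with its framings changed as in Lemma \ref{one}. It is good by the previous
paragraph. We have $B_n\to B$, so $X_n$ is regular for large $n$. By
\eqref{factors}, $J_{\ub}(X_n)=q^{a_n}J_{\ub}(X)$ with $a_n\in p^n\Z_p$, and
hence $J_{\ub}(X_n)\to J_{\ub}(X)$. By Lemma \ref{limit}, $X$ is good.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Choose a regular presentation $X$ of $(M,\cL)$. It is good by
Propositions \ref{base} and \ref{step}. Thus $W(M,\cL)=\nu\,T(X)$ lies in
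$\Q[[h]]\cap\Lambda$, which is the assertion about the $P_n$, and \eqref{main}
holds. In particular $Z'(M,\cL)\in\Z_p[\zeta]$. On the other hand, \eqref{ZS}
and $g^2=\pm p$ show that $Z'(M,\cL)\in\Z[1/p][\zeta]$, the powers of $2$ in
$\nu$ and in $S(X)$ having cancelled. The coordinates of $Z'(M,\cL)$ in the
basis $1,\zeta,\dots,\zeta^{p-2}$ of $\Q_p(\zeta)$ therefore lie in
$\Z_p\cap\Z[1/p]=\Z$.
\end{proof}

\begin{thebibliography}{BBL}

\bibitem[Ap]{Ap} E.~Appleboim, \emph{Finite type invariants of links with fixed
linking matrix}, arXiv:math/9906138.

\bibitem[BBL]{BBL} A.~Beliakova, I.~B\"uhler, T.~L\^e, \emph{A unified quantum
$SO(3)$ invariant for rational homology 3-spheres}, Invent. Math. \textbf{185}
(2011) 121--174; arXiv:0801.3893.

\bibitem[Gu]{Gu} M.~Gusarov, \emph{On $n$-equivalence of knots and invariants of
finite degree}, Adv. Soviet Math. \textbf{18} (1994) 173--192.

\bibitem[Ha]{Ha} K.~Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant
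for integral homology spheres}, Invent. Math. \textbf{171} (2008) 1--81;
arXiv:math/0605314.

\bibitem[KM]{KM} R.~Kirby, P.~Melvin, \emph{The 3-manifold invariants of Witten
and Reshetikhin--Turaev for $sl(2,\mathbb C)$}, Invent. Math. \textbf{105}
(1991) 473--545.

\bibitem[La]{La} R.~Lawrence, \emph{Asymptotic expansions of
Witten--Reshetikhin--Turaev invariants for some simple 3-manifolds}, J. Math.
Phys. \textbf{36} (1995) 6106--6129.

\bibitem[Le]{Le} T.~L\^e, \emph{Strong integrality of quantum invariants of
3-manifolds}, Trans. Amer. Math. Soc. \textbf{360} (2008) 2941--2963;
arXiv:math/0512433.

\bibitem[MR]{MR} G.~Masbaum, J.~Roberts, \emph{A simple proof of integrality of
quantum invariants at prime roots of unity}, Math. Proc. Cambridge Philos. Soc.
\textbf{121} (1997) 443--454.

\bibitem[MM]{MM} P.~Melvin, H.~Morton, \emph{The coloured Jones function}, Comm.
Math. Phys. \textbf{169} (1995) 501--520.

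\bibitem[Mu]{Mu} H.~Murakami, \emph{Quantum $SO(3)$-invariants dominate the
$SU(2)$-invariant of Casson and Walker}, Math. Proc. Cambridge Philos. Soc.
\textbf{117} (1995) 237--249.

\bibitem[Oh1]{Oh1} T.~Ohtsuki, \emph{A polynomial invariant of rational homology
3-spheres}, Invent. Math. \textbf{123} (1996) 241--257.

\bibitem[Oh2]{Oh2} T.~Ohtsuki, \emph{Quantum Invariants}, World Scientific, 2002.

\bibitem[Oy]{Oy} Y.~Ohyama, \emph{Vassiliev invariants and similarity of knots},
Proc. Amer. Math. Soc. \textbf{123} (1995) 287--291.

\bibitem[RT]{RT} N.~Reshetikhin, V.~Turaev, \emph{Invariants of 3-manifolds via
link polynomials and quantum groups}, Invent. Math. \textbf{103} (1991)
547--597.

\bibitem[Ro]{Ro} L.~Rozansky, \emph{On $p$-adic properties of the
Witten--Reshetikhin--Turaev invariant}, arXiv:math/9806075.

\bibitem[Ro1]{Ro1} L.~Rozansky, \emph{On finite type invariants of links and
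rational homology spheres derived from the Jones polynomial and
Witten--Reshetikhin--Turaev invariant}, arXiv:q-alg/9511025.

\bibitem[Ro2]{Ro2} L.~Rozansky, \emph{On $p$-adic convergence of perturbative
invariants of some rational homology spheres}, arXiv:q-alg/9601015.

\bibitem[Ro3]{Ro3} L.~Rozansky, \emph{The universal $R$-matrix, Burau
representation and the Melvin--Morton expansion of the colored Jones
polynomial}, Adv. Math. \textbf{134} (1998) 1--31; arXiv:q-alg/9604005.

\bibitem[Wi]{Wi} E.~Witten, \emph{Quantum field theory and the Jones
polynomial}, Comm. Math. Phys. \textbf{121} (1989) 351--399.

\end{thebibliography}
\end{document}
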